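\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{Domination versus edge domination in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the domination number of a cubic graph is at most $\frac{16}{15}$ times its edge domination number. Baste, F\"urst, Henning, Mohr and Rautenbach (2020) conjectured this with the constant $1$ and proved it with $\frac{79}{68}$. A recent counterexample to their conjecture attains $\frac{16}{15}$, so our constant is optimal. The bound follows from a sharp result on satisfiability: if every clause of a CNF formula has at least three literals and every literal lies in at most two clauses, then some assignment satisfies at least $\frac{19}{20}$ of the clauses.
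\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs, and call a graph \emph{cubic} if it is $3$-regular. The \emph{domination number} $\gamma(G)$ is the least size of a set $D$ of vertices of $G$ such that every vertex outside $D$ has a neighbour in $D$. The \emph{edge domination number} $\gamma_e(G)$ is the least size of a maximal matching of $G$.

Choosing one end of each edge of a maximal matching dominates all matched vertices, and in a regular graph one expects it to dominate most of the others too. Baste, F\"urst, Henning, Mohr and Rautenbach proposed the following comparison.

\begin{conjecture}[\cite{BFHMR}]\label{conj}
Every $\Delta$-regular graph $G$ with $\Delta\geq1$ satisfies $\gamma(G)\leq\gamma_e(G)$.
\end{conjecture}

The conjecture is trivial for $\Delta\leq2$. Joos observed that it holds for $\Delta\geq13$ (see~\cite{BFHMR}), and Gupta~\cite{Gup} proved it for $\Delta\geq7$. For cubic graphs it holds when $G$ is claw-free~\cite{BFHMR} or has at most $48$ vertices~\cite{Gup}. However, Afrasyab~\cite{Afr} recently showed by an exhaustive computation that a certain cubic graph on $50$ vertices has $\gamma=16$ and $\gamma_e=15$.

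This leaves the problem of finding the least constant $c$ such that $\gamma(G)\leq c\,\gamma_e(G)$ for all cubic graphs $G$. A random choice of ends gives $c\leq\frac76$, and the authors of~\cite{BFHMR} improved this to $\frac76-\frac1{204}=\frac{79}{68}$ by modifying the random choice. We are not aware of a later improvement. Here we show that $c=\frac{16}{15}$.

\begin{theorem}\label{thm:graph}
Let $G$ be a cubic graph of order $n$. Then
$$\gamma(G)\leq\gamma_e(G)+\frac{n-2\gamma_e(G)}{20}\leq\frac{16}{15}\,\gamma_e(G).$$
\end{theorem}

We obtain this from a statement about satisfiability. A \emph{literal} is a Boolean variable or its negation, and $\bar x$ is the negation of the literal $x$. A \emph{clause} is a finite, possibly empty, set of literals containing no pair $x,\bar x$. A \emph{formula} is a finite multiset of clauses, and it is \emph{sparse} if every literal lies in at most two clauses. An assignment \emph{violates} a clause if it makes all its literals false. Let $\tau(F)$ be the least number of clauses of $F$ violated by an assignment.

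\begin{theorem}\label{thm:sat}
Let $F$ be a sparse formula with $m$ clauses, each having at least three literals. Then $\tau(F)\leq\frac{m}{20}$.
\end{theorem}

Such formulas lie just beyond the range where satisfiability is automatic. Tovey~\cite{Tov} showed that $\tau(F)=0$ if every variable occurs at most three times, while Berman, Karpinski and Scott~\cite{BKS} showed that maximum satisfiability is hard to approximate already when every literal occurs exactly twice. The case $m<20$ of Theorem~\ref{thm:sat} is the following computer-assisted result of Zhang, Peitl and Szeider. We use it once, at the end of the proof.

\begin{theorem}[{\cite[Table~1]{ZPS}}]\label{thm:zps}
An unsatisfiable sparse formula in which every clause has exactly three literals has at least $20$ clauses.
\end{theorem}

For the induction we need a stronger statement that allows clauses of all sizes. An assignment is \emph{optimal} for $F$ if it violates exactly $\tau(F)$ clauses. We call $F$ \emph{critical} if every clause is violated by some optimal assignment, or equivalently, if deleting any clause lowers $\tau$. Every formula has a critical subformula with the same value of $\tau$. The \emph{components} of a formula are those of its variable--clause incidence graph. A clause is \emph{short} if it has at most two literals. Finally, let $v(F)$ be the number of variables occurring in $F$, and put
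$$\psi(F):=\sum_{C\in F}w(C)-v(F),\qquad\text{where}\qquad
w(C):=\begin{cases}5&\text{if }|C|=0,\\ 4-|C|&\text{if }1\leq|C|\leq3,\\ 1&\text{if }|C|\geq4.\end{cases}$$

\begin{theorem}\label{thm:main}
Let $F$ be a critical sparse formula. Then
$$5\tau(F)\leq\psi(F).$$
Moreover, the inequality is strict if $F$ is connected, has a short clause and satisfies $\tau(F)\geq2$.
\end{theorem}

We apply local reductions that do not increase $\psi$ until every clause has three literals and every literal occurs twice. The device of proving a linear bound for irregular instances, so that the regular ones can be left to the end, was used for edge domination by Cames van Batenburg~\cite{Cam}. In our regular case we delete a literal, which raises $\psi$ by one. The strict inequality in Theorem~\ref{thm:main} recovers that unit.

\topic{From formulas to graphs}

To deduce Theorem~\ref{thm:sat}, take a critical subformula $H$ of $F$ with $\tau(H)=\tau(F)$, say with $h$ clauses. Counting occurrences gives $4v(H)\geq3h$. Hence $5\tau(F)\leq\psi(H)=h-v(H)\leq h/4\leq m/4$.

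To deduce Theorem~\ref{thm:graph}, we use the encoding from~\cite{Gup}, which is implicit in~\cite{BFHMR}. Let $M$ be a maximal matching of size $\gamma_e(G)$ and let $U$ be the independent set of unmatched vertices. Regard the two ends of each edge of $M$ as complementary literals. For each $u\in U$ whose neighbours lie on three different edges of $M$, take its neighbourhood as a clause. The resulting formula $F$ is sparse. The true literals of an optimal assignment dominate every vertex except the $\tau(F)$ vertices of $U$ whose clauses are violated. Therefore
$$\gamma(G)\leq|M|+\tau(F)\leq|M|+\frac{|U|}{20}.$$
Now $|U|=n-2|M|$, and counting the edges that leave $U$ gives $3|U|\leq4|M|$. Theorem~\ref{thm:graph} follows.

\topic{Tightness}

Equality holds throughout Theorem~\ref{thm:graph} for the graph in~\cite{Afr} and for disjoint unions of its copies. Theorem~\ref{thm:sat} is attained by disjoint copies of the following formula, which goes back to~\cite{BKS}. For literals $p,q,r$ and new variables $a,b,c$, let $T(p,q,r)$ consist of
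$$\{\bar a,b,p\},\quad\{\bar b,c,q\},\quad\{\bar c,a,r\},\quad\{a,b,c\},\quad\{\bar a,\bar b,\bar c\}.$$
These clauses can all be satisfied only if one of $p,q,r$ is true. So the union of $T(x,x,z)$, $T(\bar x,\bar x,z)$, $T(y,y,\bar z)$ and $T(\bar y,\bar y,\bar z)$ is an unsatisfiable sparse formula with $20$ clauses. The formula with the two clauses $\{x\}$ and $\{\bar x\}$ shows that the condition $\tau(F)\geq2$ in Theorem~\ref{thm:main} is needed.

The large extremal graphs just described are disconnected, which suggests the following question.

\begin{question}
What is the limit superior of $\gamma(G)/\gamma_e(G)$ over connected cubic graphs $G$, as the order tends to infinity?
\end{question}

\topic{Remarks on independent domination and other degrees}

If $M$ is an induced matching, then the dominating set constructed above is independent. So for cubic graphs with an induced maximal matching, Theorem~\ref{thm:graph} also bounds the independent domination number. We do not know whether that stronger bound holds for all cubic graphs. Our results do not address Conjecture~\ref{conj} for $\Delta\in\{4,5,6\}$, where it remains open.

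\section{Two lemmas that control subformulas}

For a set $P$ of variables of a formula $F$, let $N(P)$ be the multiset of clauses in which some variable of $P$ occurs. A clause $C$ is \emph{blocked} on a literal $x\in C$ if every clause containing $\bar x$ also contains the negation of a literal of $C\setminus\{x\}$. The following facts are standard for minimally unsatisfiable formulas, and they extend to critical ones.

\begin{lemma}\label{lem:basic}
Let $F$ be a critical formula.
\begin{enumerate}
\item[(a)] No assignment to a nonempty set $P$ of variables of $F$ satisfies all clauses of $N(P)$.
\item[(b)] Both literals of every variable of $F$ occur, and each is true in some optimal assignment.
\item[(c)] No clause of $F$ is blocked.
\end{enumerate}
\end{lemma}
\begin{proof}
An assignment as in (a) could be used to improve an optimal assignment that violates a clause of $N(P)$. By (a) with $|P|=1$, both literals of each variable occur. An optimal assignment violating a clause that contains $\bar x$ makes $x$ true, which gives (b). If $C$ is blocked on $x$ and violated, then making $x$ true satisfies $C$ and violates no new clause, which gives (c).
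\end{proof}

The next lemma says that $\psi$ drops when clauses are deleted from a critical formula. The counting behind it is the Hall-type argument of Aharoni and Linial~\cite{AL}, and its second part is essentially a special case of a bound of Kullmann and Zhao~\cite{KZ}. We include the short proof.

\begin{lemma}\label{lem:gap}
Let $H$ be a proper subformula of a critical formula $F$. Let $Q$ consist of the omitted clauses, let $P$ be the set of variables of $F$ that do not occur in $H$, and put $e(Q):=\sum_{C\in Q}(w(C)-1)$. Then
$$\psi(F)-\psi(H)=e(Q)+|Q|-|P|,$$
and the following hold.
\begin{enumerate}
\item[(a)] $|Q|-|P|\geq1$.
\item[(b)] $|Q|-|P|\geq2$, provided that $|Q|\geq2$ and every variable of $F$ has a literal lying in at least two clauses.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity follows from the definition of $\psi$, and (a) and (b) are trivial if $P$ is empty. Put $j=0$ for (a) and $j=1$ for (b). As $N(P)\subseteq Q$, it suffices to show that $|N(S)|>|S|+j$ for every nonempty set $S$ of variables. Suppose that $S$ is a minimal set for which this fails.

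If $j=0$, put $S_0:=S$ and $R_0:=N(S)$. If $j=1$, choose a variable of $S$ and a literal of it that lies in at least two clauses, and make this literal true. Let $S_0$ consist of the other variables of $S$, and $R_0$ of the clauses of $N(S)$ not yet satisfied. In both cases $|R_0|\leq|S_0|=|S|-j$.

Suppose that fewer than $|R|$ variables of $S_0$ occur in some $R\subseteq R_0$. The set $S'$ of the remaining variables of $S_0$ is a proper subset of $S$ with $|S'|\geq|S_0|-|R|+1\geq1$. Moreover,
$$|N(S')|\leq|N(S)|-|R|\leq|S_0|+2j-|R|\leq|S'|+j,$$
contrary to the choice of $S$. So by Hall's theorem the clauses of $R_0$ can be satisfied by distinct variables of $S_0$. This contradicts Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Proof of the technical theorem}

We now prove Theorem~\ref{thm:main}. The \emph{size} of a formula is its number of clauses plus its number of literal occurrences. Let $F$ be a counterexample of least size, and put $t:=\tau(F)$. Thus $5t\geq\psi(F)$, and in case of equality $t\geq2$ and $F$ has a short clause.

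Both $\tau$ and $\psi$ are additive over components, and the components of a critical formula are critical. Hence $F$ is connected. It has no empty clause, since that clause would be all of $F$, with $\tau=1$ and $\psi=5$. By passing to a critical subformula we obtain the form in which minimality is mostly used:
\begin{equation}\label{eq:min}
5\tau(K)\leq\max_{H\subseteq K}\psi(H)\quad\text{for every sparse formula $K$ smaller than $F$.}
\end{equation}

We write $K+C$ and $K-C$ for the addition and deletion of a clause. Adding $C$ raises $\psi$ by at most $w(C)$. Call a sparse formula $F'$ that is smaller than $F$ a \emph{reduction} if
\begin{enumerate}
\item[(R1)] $\tau(F')\geq t$;
\item[(R2)] $\psi(F')\leq\psi(F)$, and $\psi(H)<\psi(F)$ for every proper subformula $H$ of $F'$;
\item[(R3)] if $F$ has a short clause and $\psi(F')=\psi(F)$, then $F'$ has a short clause.
\end{enumerate}

\begin{lemma}\label{lem:red}
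Every reduction $F'$ is critical and disconnected, and satisfies $\tau(F')=t$ and $\psi(F')=\psi(F)=5t$. Moreover, $\psi(K)=5\tau(K)$ for every union $K$ of components of $F'$.
\end{lemma}
\begin{proof}
Let $H\subseteq F'$ be critical with $\tau(H)=\tau(F')$. Then
$$5t\leq5\tau(H)\leq\psi(H)\leq\psi(F)\leq5t.$$
So equality holds throughout, and $H=F'$ by (R2). It follows that $t\geq2$ and that $F$ has a short clause. By (R3), so does $F'$. Since $F'$ is not a counterexample, it is disconnected. Each of its components satisfies $5\tau\leq\psi$, and these inequalities add up to an equality.
\end{proof}

The next few lemmas restrict the numbers of occurrences and the clause sizes in $F$.

\begin{lemma}\label{lem:one}
Every variable of $F$ has a literal that lies in two clauses.
\end{lemma}
\begin{proof}
Otherwise some variable occurs only in two clauses $C=A\cup\{x\}$ and $D=B\cup\{\bar x\}$, where $|A|\leq|B|$. As $C$ is not blocked, $R:=A\cup B$ is a clause. We construct a connected reduction, contradicting Lemma~\ref{lem:red}.

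\smallskip
\noindent\textbf{Case 1: $A=B=\{y,z\}$ for two distinct literals $y,z$.}

The literals $y$ and $z$ lie only in $C$ and $D$. No clause contains both $\bar y$ and $\bar z$, since it would be blocked on $\bar y$. Obtain $F'$ from $F-C-D$ by replacing $\bar z$ with $y$. Then $F'$ is sparse and connected, and its clauses have kept their sizes, so (R3) holds. Any assignment for $F'$ extends to $F$ by setting $z=\bar y$, and this satisfies $C$ and $D$. So (R1) holds.

Let $H\subseteq F'$, and let $H^\circ$ consist of the corresponding clauses of $F$. If both $\bar y$ and $\bar z$ occur in $H^\circ$, then $\psi(H)=\psi(H^\circ+C+D)$. Otherwise $\psi(H)=\psi(H^\circ)$. In each case the subformula on the right is proper unless $H=F'$, so Lemma~\ref{lem:gap}(a) gives (R2).

\smallskip
\noindent\textbf{Case 2: all other $A$ and $B$.}

Put $F':=F-C-D+R$, which is sparse and connected. Given an assignment for $F'$, we can choose $x$ to satisfy one of $C,D$, and both if $R$ is satisfied. So (R1) holds. We claim that
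$$w(R)\leq w(C)+w(D)-1.$$
If $B$ is empty, this reads $5\leq5$. If $B$ is nonempty and $|A|\leq1$, then $w(R)\leq w(B)\leq w(D)+1$ and $w(C)\geq2$. If $|A|\geq2$, then $|R|\geq3$, as we are not in Case 1, and so $w(R)=1$. This proves the claim.

Thus replacing $R$ by $C$ and $D$ in a subformula of $F'$ does not lower $\psi$. A subformula without $R$ is already a proper subformula of $F$. Hence Lemma~\ref{lem:gap}(a) gives (R2). If $C$ or $D$ is short, equality in the claim forces $w(R)\geq2$, which gives (R3).
\end{proof}

From now on, every variable occurs in at least three clauses of $F$, and Lemma~\ref{lem:gap}(b) applies to every subformula of $F$ that omits at least two clauses.

\begin{lemma}\label{lem:delete}
Let $F'$ arise from $F$ by deleting a literal $x$ from a clause $C$ with $|C|\geq3$. Then $\tau(F')\geq t$, and $\psi(H)<\psi(F')$ for every proper subformula $H$ of $F'$.
\end{lemma}
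\begin{proof}
The first assertion is clear. Put $C^-:=C\setminus\{x\}$ and $\varepsilon:=w(C^-)-w(C)\geq0$, so that $\psi(F')=\psi(F)+\varepsilon$. If $C^-\notin H$, then $\psi(H)<\psi(F)$. Otherwise $H^\circ:=H-C^-+C$ is a proper subformula of $F$. If the variable of $x$ occurs in $H$, then $\psi(H)=\psi(H^\circ)+\varepsilon<\psi(F')$. If it does not, then $H^\circ$ omits at least two clauses, and $\psi(H)=\psi(H^\circ)+\varepsilon+1\leq\psi(F)-2+\varepsilon+1<\psi(F')$.
\end{proof}

\begin{lemma}\label{lem:long}
Every clause of $F$ has at most three literals.
\end{lemma}
\begin{proof}
Suppose that $|C|\geq4$, and delete a literal $x$ from $C$. By Lemma~\ref{lem:delete} this yields a reduction $F'$, which is critical and disconnected by Lemma~\ref{lem:red}. So $C\setminus\{x\}$ and the variable of $x$ lie in different components of $F'$. Choosing optimal assignments componentwise, with Lemma~\ref{lem:basic}(b), we find one that violates $C\setminus\{x\}$ and makes $x$ true. It violates only $t-1$ clauses of $F$, a contradiction.
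\end{proof}

\begin{lemma}\label{lem:two}
Both literals of every variable of $F$ lie in exactly two clauses.
\end{lemma}
\begin{proof}
Otherwise some literal $x$ lies only in $C=A\cup\{x\}$, while $\bar x$ lies in $D_1=B_1\cup\{\bar x\}$ and $D_2=B_2\cup\{\bar x\}$. As $D_i$ is not blocked, $B_i$ does not contain the negation of a literal of $A$.

We claim that $B_1\not\subseteq A$, and symmetrically $B_2\not\subseteq A$. Suppose that $B_1\subseteq A$, take an optimal assignment that violates $D_2$, and make $x$ false. This satisfies $D_2$. Only $C$ can become violated, and if it does, then $D_1$ was violated before and is now satisfied. So the assignment has improved, which is impossible.

In particular $B_1$ and $B_2$ are nonempty. Each literal of $A$ lies in at most one of them, and neither contains two literals of $A$. Hence $A$ is a disjoint union of sets $A_1,A_2$ with $|A_i|\leq1$ and $A_i\cap B_i=\emptyset$. Put
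$$E_i:=B_i\cup A_i\qquad\text{and}\qquad F':=F-C-D_1-D_2+E_1+E_2.$$
We check that the sparse formula $F'$ is a reduction.

Given an assignment for $F'$, make $x$ false if some literal of $A$ is true. This satisfies $C$, $D_1$ and $D_2$. Otherwise make $x$ true. Then $C$ is satisfied, and $D_i$ is violated only if $E_i$ is. This proves (R1). Next,
$$w(E_1)+w(E_2)=w(C)+w(D_1)+w(D_2)-1,$$
so $\psi(F')=\psi(F)$. If one of $C,D_1,D_2$ is short, then so is one of $E_1,E_2$, which proves (R3).

Let $H$ be a proper subformula of $F'$. If $H$ contains both or neither of $E_1,E_2$, then it corresponds to a proper subformula of $F$ with the same value of $\psi$. So suppose that it contains only $E_1$, and put $H^\circ:=H-E_1+C+D_1$. The total weight has increased by $2-|A_2|\geq1$. If the variable of $x$ is the only new one, then $\psi(H)\leq\psi(H^\circ)<\psi(F)$. Otherwise the variable in $A_2$ is new as well, so $\psi(H)\leq\psi(H^\circ)+1$. That variable occurs just once in $H^\circ$, so $H^\circ$ omits at least two clauses and $\psi(H^\circ)\leq\psi(F)-2$. This proves (R2).

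By Lemma~\ref{lem:red}, $F'$ is critical and disconnected. As $F$ is connected, $E_1$ and $E_2$ lie in different components of $F'$. Hence some optimal assignment for $F'$ violates both. Making $x$ false now violates only $C$ among $C,D_1,D_2$, and so $\tau(F)\leq t-1$, a contradiction.
\end{proof}

For a literal $x$, let $F_x$ be obtained from $F$ by deleting the two clauses containing $x$ and removing $\bar x$ from the two clauses $D_1,D_2$ containing it. Write $E_i:=D_i\setminus\{\bar x\}$. Clearly $\tau(F_x)\geq t$. For $H\subseteq F_x$, let $H^\circ$ consist of the corresponding clauses of $F$. If $E_1$ and $E_2$ are nonempty, then
\begin{equation}\label{eq:lift}
\psi(H)\leq\psi(H^\circ)+3,\quad\text{with equality only if }E_1,E_2\in H.
\end{equation}

\begin{lemma}\label{lem:unit}
No clause of $F$ has exactly one literal.
\end{lemma}
\begin{proof}
Suppose that $\{x\}\in F$. If also $\{\bar x\}\in F$, then deleting these two clauses leaves a formula with $\tau=t-1$. By Lemma~\ref{lem:gap}(b), all its subformulas have $\psi\leq\psi(F)-6<5(t-1)$, contradicting~\eqref{eq:min}.

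So $E_1$ and $E_2$ are nonempty. For every $H\subseteq F_x$, Lemma~\ref{lem:gap}(b) gives $\psi(H^\circ)\leq\psi(F)-4$. By~\eqref{eq:lift} we get $\psi(H)<5t$, again contradicting~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:binary}
No clause of $F$ has exactly two literals.
\end{lemma}
\begin{proof}
Suppose that $C=\{x,a\}\in F$, and let $C'=B\cup\{x\}$ be the other clause containing $x$. We first show that $F_x$ is a reduction. Conditions (R1) and (R3) are clear.

Let $H\subseteq F_x$, and let $Q$ and $P$ be as in Lemma~\ref{lem:gap} for $H^\circ$. As $C,C'\in Q$, we have $\psi(H^\circ)\leq\psi(F)-3$, and so $\psi(H)\leq\psi(F)$ by~\eqref{eq:lift}. Suppose that equality holds. Then $E_1,E_2\in H$, the only short clause of $Q$ is $C$, and $|Q|=|P|+2$. To prove (R2) we must show that $P$ is empty, for then $H=F_x$.

The variable of $x$ is not in $P$. Apart from the two occurrences of $x$, the clauses of $Q$ contain $3|P|+3$ literal occurrences, and $4|P|$ of these involve $P$. Hence $|P|\leq3$. If $P$ is nonempty, then $|Q|\geq4$ and so $|P|\geq2$. If $|P|=2$, then both variables of $P$ occur in all four clauses of $Q$, which is impossible for $C$. If $|P|=3$, then every literal other than $x$ in $Q$ involves $P$. So $Q$ consists of $C$, $C'$ and three clauses containing all variables of $P$, and the variable of $a$ does not occur in $C'$. Make $a$ true. Three clauses of $Q$ remain, each with two literals on the other two variables of $P$, and one of the four assignments to these variables satisfies them all. This contradicts Lemma~\ref{lem:basic}(a).

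Thus $F_x$ is a reduction, and Lemma~\ref{lem:red} applies. In particular $\psi(F_x)=\psi(F)$, so $|B|=2$ by the equality case above. Every variable of $F$ other than that of $x$ occurs in $F_x$. Let $F_1$ be the component of $F_x$ containing the variable of $a$, and let $F_2$ be the union of the other components. Put $t_i:=\tau(F_i)\geq1$, so that $t_1+t_2=t$ and $\psi(F_i)=5t_i$. We say that a literal \emph{belongs to} $F_i$ if its variable occurs there.

Let $F_i^-$ be $F_i$ with $E_1$ and $E_2$ deleted, if present. Since $F_i$ is critical, Lemma~\ref{lem:gap}(a) shows that all its proper subformulas have $\psi<5t_i$. Moreover, if $F_i$ contains $E_1$ or $E_2$, then
\begin{equation}\label{eq:minus}
\tau(F_i^-)\leq t_i-1\qquad\text{and}\qquad\psi(H)\leq5t_i-2\ \text{ for all }H\subseteq F_i^-.
\end{equation}
In each case below we find an assignment violating at most $t-1$ clauses of $F$, which is a contradiction. The auxiliary formulas $K$ are all sparse and smaller than $F$.

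\smallskip
\noindent\textbf{Case 1: $E_1,E_2\in F_1$.}

As $F$ is connected, some $b\in B$ belongs to $F_2$. The formula $K:=F_1^-+D_1+D_2+C$ shares no variable with $F_2$. For $H\subseteq K$, the union $H\cup F_2$ is a proper subformula of $F$, so $\psi(H)\leq5t-1-5t_2=5t_1-1$. By~\eqref{eq:min}, $\tau(K)\leq t_1-1$. Combine an optimal assignment for $K$ with one for $F_2$ that makes $b$ true.

\smallskip
\noindent\textbf{Case 2: each of $F_1,F_2$ contains one of $E_1,E_2$, say $E_i\in F_i$.}

First suppose that some $b\in B$ belongs to $F_1$, and put $K:=F_1^-+\{a\}+\{b\}$. By~\eqref{eq:minus}, its subformulas have $\psi\leq5t_1+4$, so $\tau(K)\leq t_1$. Combine optimal assignments for $K$ and $F_2^-$, and make $x$ false.

Now suppose that both literals of $B$ belong to $F_2$, and put $K:=F_2^-+D_2+C'$. Let $H\subseteq K$. If $D_2\notin H$, then $\psi(H)\leq5t_2-1$ by~\eqref{eq:minus}. If $D_2\in H$, delete $C'$ (if present) and replace $D_2$ by $E_2$. This does not lower the total weight and it removes the variable of $x$. The result is a subformula of $F_2$, so again $\psi(H)\leq5t_2-1$. Hence $\tau(K)\leq t_2-1$.

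Take an optimal assignment for $K$. The other clauses of $F$ form $F_1^-+D_1+C$, which shares only the variable of $x$ with $K$. If $x$ is true, use an optimal assignment for $F_1$, and if $x$ is false, use one for $F_1^-$. Either way, at most $t_1$ of these clauses are violated.

\smallskip
\noindent\textbf{Case 3: $E_1,E_2\in F_2$.}

First suppose that at most one literal of $B$ belongs to $F_1$. Let $C''$ be $C'$ with that literal, if any, removed, and put $K:=F_2^-+D_1+D_2+C''$. Given $H\subseteq K$, replace $C''$ (if present) by $C'$ and add the clauses of $F_1$. This gives a subformula of $F$ with $\psi\geq\psi(H)+5t_1-1$. It omits $C$, so it has $\psi\leq5t-2$. Hence $\psi(H)\leq5t_2-1$, and $\tau(K)\leq t_2-1$. Combine an optimal assignment for $K$ with one for $F_1$ that makes $a$ true.

Finally, suppose that both literals of $B$ belong to $F_1$, and put $K:=F_1+\{a\}+B$. This formula is connected and has a short clause. Its subformulas have $\psi\leq5t_1+5$, with equality only for $K$ itself. If $\tau(K)\geq t_1+1$, then a critical subformula with the same value of $\tau$ must therefore be $K$, and $\psi(K)=5\tau(K)\geq10$. This would make $K$ a smaller counterexample. So $\tau(K)\leq t_1$. Combine optimal assignments for $K$ and $F_2^-$, and make $x$ false.
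\end{proof}

\topic{The regular case}

By Lemmas~\ref{lem:long}--\ref{lem:binary}, every clause of $F$ has exactly three literals and every literal lies in exactly two clauses. If $F$ has $m$ clauses, then $v(F)=3m/4$ and $\psi(F)=m/4$. Since $F$ is a counterexample without a short clause,
$$5t\geq\psi(F)+1.$$
If $t=1$, then $m\leq16$, contrary to Theorem~\ref{thm:zps}. So $t\geq2$.

The incidence graph of $F$ has minimum degree three, so it contains a cycle. Delete a literal occurrence corresponding to an edge of this cycle. The resulting formula $F'$ is connected, has a short clause and satisfies $\psi(F')=\psi(F)+1$. Let $H\subseteq F'$ be critical with $\tau(H)=\tau(F')$. By Lemma~\ref{lem:delete} and the minimality of $F$,
$$5t\leq5\tau(H)\leq\psi(H)\leq\psi(F')\leq5t.$$
Equality holds throughout, so $H=F'$, again by Lemma~\ref{lem:delete}. Thus $F'$ is a connected critical sparse formula with a short clause, $\tau(F')=t\geq2$ and $5\tau(F')=\psi(F')$. It is a smaller counterexample, and this contradiction proves Theorem~\ref{thm:main}.\qed

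\end{document}
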